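\documentclass[11pt,letterpaper]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\cost}{\mathrm{Cost}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prb}{\mathbb{P}}
\newcommand{\1}{\mathbf{1}}

\title{A Short Proof That Transposition Is Nearly Optimal\\ for IID List Update}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the list update problem, $n$ items are stored in a list, and serving a request costs the position of the requested item. When requests are drawn independently with probabilities $p_1\ge\dots\ge p_n$, the best possible expected cost per request is $\OPT=\sum_i ip_i$. Coester (2026) proved that the \emph{Transposition} rule, which moves the requested item forward by one position, pays at most $\OPT+1$ in stationarity. His proof expands a multivariate polynomial and shows, by an injection on tuples of words, that its coefficients are nonnegative.

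We give a proof that consists of one calculation with two adjacent items and one telescoping sum. The same lines prove more: the stationary cost of a request is stochastically dominated by one plus its cost in the optimal static list.
\end{abstract}

\section{Introduction}

A linear search is fast when popular items are stored near the front. The \emph{list update} problem asks how to arrange this without knowing which items are popular. There are $n$ items in a list, each request costs the current position of the requested item, and the list may be reordered between requests. In the \emph{i.i.d.\ model}, introduced by McCabe~\cite{McCabe65}, requests are independent and ask for item $i$ with probability $p_i$. We label the items so that $p_1\ge\dots\ge p_n$. An algorithm that knows $p$ does best by keeping them in this order, at expected cost
\[
\OPT=\sum_{i=1}^n ip_i .
\]

Two classical rules need neither knowledge of $p$ nor any counters. \emph{Move-to-Front} brings the requested item to the first position, and \emph{Transposition} exchanges it with the item just ahead of it. In stationarity, Move-to-Front costs at most $\frac{\pi}{2}\OPT$~\cite{ChungHS88}. Rivest~\cite{Rivest76} showed that Transposition never costs more than Move-to-Front, and conjectured that it is the best memoryless rule for every $p$. This fails for an example with six items~\cite{AndersonNW82}, and for a long time near-optimality was known only for special distributions. The general case was settled by Coester~\cite{Coester26}.

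\begin{theorem}[Coester~\cite{Coester26}]\label{thm:main}
For every request distribution, the expected cost of Transposition in stationarity is at most $\OPT+1$.
\end{theorem}

The proof in~\cite{Coester26} charges each inversion of the list to its less likely item and bounds the expected charge to item $j$ by $p_j$. That bound is rewritten as the nonnegativity of a polynomial in the gaps $p_i-p_{i+1}$. Each coefficient of the polynomial is the difference between the sizes of two sets of word tuples, and the core of the proof is an algorithm that injects one set into the other. To our knowledge, this is the only previous proof of Theorem~\ref{thm:main}.

We give a proof that fits on half a page (Sections~\ref{sec:pair} and~\ref{sec:mean}). It needs no inversions, polynomials or injection. The only property of the stationary distribution that it uses is the relative probability of the two orders of an adjacent pair of items.

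The argument also controls the whole distribution of the cost.

\begin{theorem}\label{thm:tail}
Let $C$ be the cost of a request under Transposition in stationarity. For every request distribution and every integer $m\ge0$,
\[
\Prb[C>m+1]\le\sum_{i>m}p_i .
\]
\end{theorem}

In other words, Transposition finds the requested item within $m+1$ positions at least as often as the optimal list finds it within $m$. Summing over $m$ gives back Theorem~\ref{thm:main}.

\subsection{Additional Related Work}

Hester and Hirschberg~\cite{HesterH85} survey the early literature on self-organizing lists. Before~\cite{Coester26}, Indyk, Quaye, Rubinfeld and Silwal~\cite{IndykQRS25} proved a bound of $(1+o(1))\OPT$ for Zipfian distributions with exponent at most $2$. The closest predecessor of Theorem~\ref{thm:tail} is due to Gamarnik and Mom\v{c}ilovi\'c~\cite{GamarnikM05}. They showed that the logarithm of the tail probability of $C$ is asymptotically optimal for power-law and geometric distributions. More recently, Mizgerd~\cite{Mizgerd26} proved that the expected cost is at most $\OPT+1250$ after $n^{29}$ requests from any initial list. His proof, which uses exclusion processes and entropy decay, gives another route to a stationary bound, with that larger constant.

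Our tools are standard. The stationary distribution is due to Rivest~\cite{Rivest76} and Hendricks~\cite{Hendricks76}, and Rivest already compared lists that differ by an exchange of two items. Prefix sums are a familiar way to track adjacent swaps~\cite{Wilson04,Mizgerd26}, and summation by parts is a textbook proof of the rearrangement inequality. The new step is to apply that proof to the item that a request pushes back.

\subsection{Proof Overview}

\paragraph{Where the $\boldsymbol{+1}$ comes from.}
A request at position $k\ge2$ \emph{displaces} the item at position $k-1$. For a request at the front, think of a dummy item with label $0$ and position $0$ as being displaced. The position of the displaced item is then always the cost minus one. In stationarity, each real item moves back as often as it moves forward. So the expected label of the displaced item is at most the expected label of the requested item, which is $\OPT$. It therefore suffices to show that, on average, the position of the displaced item is at most its label.

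\paragraph{Comparing position with label.}
If the probability of a request at position $k$ were a fixed decreasing function of $k$, this would be the rearrangement inequality. In fact these probabilities depend on the random list. However, summation by parts needs only a local form of monotonicity: given a prefix of the list, the next position is requested at least as often as the one after it. This reduces to $p_a^2+p_b^2\ge2p_ap_b$.

\paragraph{Organization.}
Section~\ref{sec:prelim} fixes notation and recalls the stationary distribution. Section~\ref{sec:pair} contains the calculation with two items, and Section~\ref{sec:telescope} deduces both theorems. Appendix~\ref{app:peritem}, which the theorems do not depend on, gives a short proof of the per-item bound of~\cite{Coester26}.

\section{Model and Preliminaries}\label{sec:prelim}

\subsection{List Update Under IID Requests}

We write a list as $\sigma=(\sigma_1,\dots,\sigma_n)$, where $\sigma_k\in\{1,\dots,n\}$ is the item at position $k$. Let
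\[
q_k:=p_{\sigma_k}
\]
be the probability that the next request is at position $k$, and let $\cost(\sigma)$ be the expected cost of that request. For every list $\sigma$,
\begin{equation}\label{eq:three}
\cost(\sigma)=\sum_{k=1}^n q_k\,k,
\qquad
\OPT=\sum_{k=1}^n q_k\,\sigma_k,
\qquad
1=\sum_{k=1}^n q_k .
\end{equation}

\subsection{The Transposition Rule as a Markov Chain}

A request at position $k\ge2$ exchanges $\sigma_{k-1}$ and $\sigma_k$, and a request at position $1$ changes nothing. Items of probability zero never move forward, so almost surely they end up behind all other items and stay there. From then on they affect neither the dynamics nor the cost. We therefore discard them and assume $p_n>0$. Every adjacent swap now has positive probability, so the chain is irreducible and has a unique stationary distribution.

\begin{lemma}[Stationary distribution~\cite{Rivest76,Hendricks76}]\label{lem:stationary}
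The stationary distribution of Transposition is $Q(\sigma)\propto\prod_{k=1}^n p_{\sigma_k}^{\,n-k}$.
\end{lemma}

\begin{proof}
Suppose that $a$ immediately precedes $b$ in $\sigma$, and let $\sigma'$ be the list with these two items exchanged. The formula gives $Q(\sigma)\,p_b=Q(\sigma')\,p_a$. The chain moves from $\sigma$ to $\sigma'$ with probability $p_b$ and back with probability $p_a$, so this is detailed balance.
\end{proof}

From here on, $\sigma$ is a random list with distribution $Q$.

\section{Two Adjacent Items}\label{sec:pair}

\begin{lemma}[Adjacent pair]\label{lem:pair}
Let $2\le k\le n$. For every real function $f$ on the items and every random variable $D\ge0$ that is determined by $\sigma_1,\dots,\sigma_{k-2}$,
\begin{align}
\E[q_k\,f(\sigma_k)]&=\E[q_k\,f(\sigma_{k-1})],\label{eq:balance}\\
\E[q_k\,D]&\le\E[q_{k-1}\,D].\label{eq:monotone}
\end{align}
\end{lemma}

\begin{proof}
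Condition on the items at all positions other than $k-1$ and $k$. This fixes $D$ and leaves two items $a$ and $b$. By Lemma~\ref{lem:stationary}, they appear in the order $(a,b)$ with probability $\frac{p_a}{p_a+p_b}$ and in the order $(b,a)$ with probability $\frac{p_b}{p_a+p_b}$. Both sides of~\eqref{eq:balance} thus have conditional expectation $\frac{p_ap_b}{p_a+p_b}\bigl(f(a)+f(b)\bigr)$. The two sides of~\eqref{eq:monotone} have conditional expectations $\frac{2p_ap_b}{p_a+p_b}D$ and $\frac{p_a^2+p_b^2}{p_a+p_b}D$, and $2p_ap_b\le p_a^2+p_b^2$.
\end{proof}

\section{A Telescoping Sum}\label{sec:telescope}

\subsection{The Expected Cost}\label{sec:mean}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $0\le k\le n$, let
\[
D_k:=(\sigma_1+\dots+\sigma_k)-(1+\dots+k).
\]
Then $D_0=0$, and $D_k\ge0$ because $\sigma_1,\dots,\sigma_k$ are distinct positive integers. By~\eqref{eq:three},
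\begin{equation}\label{eq:excess}
\E[\cost(\sigma)]-\OPT-1=\sum_{k=1}^n\E\bigl[q_k\,(k-1-\sigma_k)\bigr].
\end{equation}
The term $k=1$ is negative. For $k\ge2$,
\begin{align*}
\E\bigl[q_k\,(k-1-\sigma_k)\bigr]
&=\E\bigl[q_k\,(k-1-\sigma_{k-1})\bigr] &&\text{by~\eqref{eq:balance}}\\
&=\E[q_k\,D_{k-2}]-\E[q_k\,D_{k-1}]\\
&\le\E[q_{k-1}\,D_{k-2}]-\E[q_k\,D_{k-1}] &&\text{by~\eqref{eq:monotone}.}
\end{align*}
Summed over $k=2,\dots,n$, the last line telescopes to $\E[q_1D_0]-\E[q_nD_{n-1}]\le0$.
\end{proof}

\begin{remark}
The term $k=1$ of~\eqref{eq:excess} is at most $-\E[q_1]$. Taking $D=1$ in~\eqref{eq:monotone} shows that $\E[q_1]\ge\dots\ge\E[q_n]$, so $\E[q_1]\ge1/n$. The proof therefore gives $\OPT+1-1/n$, the slightly stronger bound that~\cite{Coester26} uses for its convergence result.
\end{remark}

\subsection{The Tail of the Cost}

\begin{proof}[Proof of Theorem~\ref{thm:tail}]
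Let $f(i):=\1_{i>m}$, and this time put
\[
D_k:=\bigl(f(\sigma_1)+\dots+f(\sigma_k)\bigr)-\bigl(f(1)+\dots+f(k)\bigr).
\]
Again $D_0=0$, and $D_k\ge0$ because $f$ is nondecreasing. In place of~\eqref{eq:excess} we have
\[
\Prb[C>m+1]-\sum_{i>m}p_i=\sum_{k=1}^n\E\bigl[q_k\,(f(k-1)-f(\sigma_k))\bigr].
\]
The term $k=1$ is at most $0$, since $f(0)=0$. For $k\ge2$, the $k$th term equals $\E[q_k(D_{k-2}-D_{k-1})]$ by~\eqref{eq:balance}. By~\eqref{eq:monotone}, this is at most $\E[q_{k-1}D_{k-2}]-\E[q_kD_{k-1}]$, and these bounds sum to $-\E[q_nD_{n-1}]\le0$.
\end{proof}

\section{Conclusion and Future Directions}

The bound $\OPT+1$ follows from the balance of single adjacent swaps, and the additive $1$ is the distance between a requested item and the item it displaces. We do not know whether a smaller constant works for all distributions.

Coester~\cite{Coester26} conjectures that the bound $\OPT+1$ holds after polynomially many requests, for every distribution and every initial list. Our proof uses stationarity only through Lemma~\ref{lem:pair}, so a natural approach is to establish an approximate version of that lemma before the chain has mixed, for instance with the entropy estimates of~\cite{Mizgerd26}.

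\appendix

\section{The Per-Item Inequality}\label{app:peritem}

The injection of~\cite{Coester26} proves the following inequality, from which that paper derives the bound $\OPT+1-p_1$ and a corollary on the gladiator chain. We did not need it above, but it too has a short proof by exchanging two items.

\begin{theorem}[Coester~\cite{Coester26}]
For every $j\in\{2,\dots,n\}$,
\[
s_j:=\sum_{i<j}(p_i-p_j)\,\Prb[\,j\text{ is ahead of }i\text{ in }\sigma\,]\le p_j .
\]
\end{theorem}

\begin{proof}
Rank the items $1,\dots,j$ by their order of appearance in $\sigma$. Let $X_k\ge p_j$ be the request probability of the item of rank $k$, let $R$ be the rank of item $j$, and let $r_k:=\Prb[R=k]$. By Lemma~\ref{lem:stationary}, exchanging the items of ranks $u<v$ multiplies $Q(\sigma)$ by $(X_v/X_u)^d$, where $d\ge1$ is their distance in $\sigma$. We claim that for $1\le k<l\le j$,
\begin{equation}\label{eq:twoswaps}
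\E[X_l\,\1_{R=k}]\le\E[X_{k+1}\,\1_{R=k}]\le p_j\,r_{k+1}.
\end{equation}

The first inequality is trivial if $l=k+1$. Otherwise, exchanging ranks $k+1$ and $l$ pairs up the lists with $R=k$. Within a pair, the two values of $X_{k+1}-X_l$ are negatives of each other, and if they are nonzero, the positive one belongs to the more likely list. So each pair contributes a nonnegative amount to $\E[(X_{k+1}-X_l)\1_{R=k}]$.

For the second inequality, exchange ranks $k$ and $k+1$. This maps the lists with $R=k$ bijectively to those with $R=k+1$, and it multiplies $Q(\sigma)$ by $(X_{k+1}/p_j)^d\ge X_{k+1}/p_j$. Summing over the lists with $R=k$ completes the proof of~\eqref{eq:twoswaps}.

It follows that
\[
s_j=\sum_{l=2}^j\sum_{k=1}^{l-1}\E[(X_l-p_j)\,\1_{R=k}]
\le p_j\sum_{l=2}^j\sum_{k=1}^{l-1}(r_{k+1}-r_k)
=p_j\sum_{l=2}^j(r_l-r_1)\le p_j.\qedhere
\]
\end{proof}

\end{document}
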